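# Cayley poset representations by counting squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barmak proved that a two-generator group whose Cayley graph has girth greater than 21 is the automorphism group of a poset of height one, acting freely with two orbits. We give a half-page proof that needs only girth greater than 8. It counts the 4-cycles through an edge of the Hasse diagram. The method extends, with the same bound, to any larger finite number of generators.

## 1. The theorem and earlier work

Let $G$ be a group, finite or infinite, with identity $e$, and let $\emptyset\ne S\subseteq G$. The *Cayley poset* $P(G,S)$ consists of $G$ and a disjoint copy $G'=\{g':g\in G\}$. Its only strict relations are
$$g<(gs)'\qquad(g\in G,\ s\in S).$$
These are the edges of its Hasse diagram, and we call $s$ the *label* of the edge $g<(gs)'$. Left translation is a free action of $G$ on $P(G,S)$ with two orbits. The poset is a *Cayley representation* of $G$ if it has no other automorphisms.

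A generating tuple has *girth greater than $n$* if no nonempty reduced word of length at most $n$ in the generators and their inverses equals $e$ in $G$.

**Theorem 1.** *If $G$ has a generating pair $(x,y)$ of girth greater than $8$, then $P(G,S)$ is a Cayley representation of $G$ for*
$$S=\{x^{-1},\,e,\,x,\,x^2,\,y,\,y^2\}.$$

### Earlier work

The main theorem of Barmak [1, Theorem 8] says that a group with a generating pair of girth greater than 21 has a Cayley representation. His proof takes $S=\{e,x,x^2,x^4,y,y^3\}$, lists the 27 elements of $SS^{-1}$, and computes $|SS^{-1}\cap gSS^{-1}|$ for the 26 nonidentity elements $g$ among them. These numbers identify $x$ and $y$ only up to inversion. Further arguments exclude a reversal along each generator and deal with the maximal points.

Morris and Spiga [2, Corollary 1.3] later showed that all but sixteen finite groups have a Cayley representation, using the classification of finite simple groups and computer calculations. They also give a direct construction for finite nonabelian groups $\langle s,t\rangle$ with $s$ of order at least 12 [2, Lemma 3.1 and Proposition 3.3]. It covers the finite case of Barmak's theorem, and also excludes graph automorphisms that exchange $G$ and $G'$. Their argument uses a set of ten or eleven elements. It first proves rigidity over the cyclic group $\langle s\rangle$, then shows that the cosets of $\langle s\rangle$ are blocks of imprimitivity, and then passes from the blocks to the whole graph.

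### What is new

Theorem 1 contains Barmak's theorem, for both finite and infinite groups, and lowers 21 to 8. The main contribution is the proof. Our set $S$ is chosen so that the labels $e$, $x$ and $y$ can be read from the number of 4-cycles through an edge. Edges of a poset are already oriented, so there is no reversal to exclude. The proof needs no cyclic case, no analysis of cosets and no quoted result.

Recognising edges by the short cycles through them is a standard idea. Leemann and de la Salle [3] count triangles in Cayley graphs, and Feng, Kovács, Wang and Yang [4] use 4-cycles in Haar graphs, which are the graphs underlying Cayley posets. Building $S$ from powers of $x$ and $y$ follows [1], and runs of consecutive powers appear in [2].

Section 2 is the whole proof. Section 3 gives two further results by the same method.

## 2. Proof of Theorem 1

The elements of $S$ have length at most 2. Hence an equation $st^{-1}=uv^{-1}$ with $s,t,u,v\in S$ holds in $G$ only if it holds in the free group on $x,y$. In particular, the six elements of $S$ are distinct.

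**Step 1: count the squares.** The 4-cycles through an edge $g<(gs)'$ are the cycles
$$g<(gs)'>gst^{-1}<(gu)'>g,$$
where $t,u\in S\setminus\{s\}$ and $st^{-1}=uv^{-1}$ for some $v\in S$. Their number is therefore
$$c(s)=\sum_{t\in S\setminus\{s\}}\bigl(r(st^{-1})-1\bigr),\qquad\text{where } r(h)=\#\{(u,v)\in S\times S:uv^{-1}=h\}.\tag{1}$$

A mixed quotient $x^iy^{-j}$ or $y^jx^{-i}$, with $i,j\neq0$, is a reduced word that determines $(u,v)$, so it has $r=1$. The other quotients are powers of $x$, whose exponents are differences in $\{-1,0,1,2\}$, and powers of $y$, whose exponents are differences in $\{0,1,2\}$. Thus
$$r(x^{\pm1})=3,\qquad r(x^{\pm2})=r(y^{\pm1})=2,$$
and every other nonidentity quotient has $r=1$. The terms of (1) and their sums are:

| $s\backslash t$ | $x^{-1}$ | $e$ | $x$ | $x^2$ | $y$ | $y^2$ | $c(s)$ |
|:-:|:-:|:-:|:-:|:-:|:-:|:-:|:-:|
| $x^{-1}$ | – | 2 | 1 | 0 | 0 | 0 | 3 |
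| $e$ | 2 | – | 2 | 1 | 1 | 0 | **6** |
| $x$ | 1 | 2 | – | 2 | 0 | 0 | **5** |
| $x^2$ | 0 | 1 | 2 | – | 0 | 0 | 3 |
| $y$ | 0 | 1 | 0 | 0 | – | 1 | **2** |
| $y^2$ | 0 | 0 | 0 | 0 | 1 | – | 1 |

Each of 6, 5 and 2 occurs only once in the last column. So every automorphism of $P(G,S)$ preserves each of the labels $e$, $x$ and $y$.

**Step 2: conclude.** An automorphism $\varphi$ restricts to a permutation $f$ of the set $G$ of minimal points. By Step 1,
$$\varphi((gs)')=(f(g)s)'\qquad\text{for all } g\in G,\ s\in\{e,x,y\}.$$
Taking $s=e$ gives $\varphi(g')=f(g)'$. The other two cases then read $f(gx)=f(g)x$ and $f(gy)=f(g)y$. Since $x$ and $y$ generate $G$, it follows that $f(g)=f(e)g$ for all $g$. So $\varphi$ is left translation by $f(e)$. $\qquad\blacksquare$

## 3. Two further results

### More generators

Barmak [1] remarks that his methods can be adapted to more generators, but treats only two. Here the girth bound does not depend on the number of generators.

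**Theorem 2.** *A group with a generating tuple $(x_1,\dots,x_d)$ of girth greater than $8$, where $d\ge2$, has a Cayley representation.*

*Proof.* By Theorem 1 we may assume $d\ge3$. Put $x=x_1$, $y=x_2$ and $S=\{x^{-1}\}\cup T$, where
$$T=\{e,x,x^2,y,y^2\}\cup\{x_{i+1},\ x_ix_{i+1}:2\le i<d\}.$$
These words have length at most 2, so we may again evaluate (1) in the free group.

The words in $T$ contain no inverse letters. For distinct $s,t\in T$, the word $st^{-1}$ is therefore reduced, and shows $(s,t)$, unless $s$ and $t$ end in the same letter. That happens only for the pairs $\{x^2,x\}$, $\{y^2,y\}$ and $\{x_ix_{i+1},x_{i+1}\}$. The quotients involving the element $x^{-1}$ are the distinct words $(tx)^{\pm1}$ with $t\in T$. Such a word is also a quotient of elements of $T$ only if $tx\in T$, that is, if $t\in\{e,x\}$.

Up to inversion, the nonidentity quotients with more than one expression are thus:

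| $h$ | pairs $(u,v)$ with $uv^{-1}=h$ |
|:-:|:-|
| $x$ | $(e,x^{-1}),\ (x,e),\ (x^2,x)$ |
| $x^2$ | $(x,x^{-1}),\ (x^2,e)$ |
| $y$ | $(y,e),\ (y^2,y),\ (yx_3,x_3)$ |
| $x_i$, $3\le i<d$ | $(x_i,e),\ (x_ix_{i+1},x_{i+1})$ |

By (1), $c(e)=d+4\ge 7$, $c(x)=5$, $c(y)=4$, and $c(s)\le3$ for all other $s\in S$. As in Step 2, an automorphism $\varphi$ acts on both copies of $G$ by one permutation $f$, and for $i=1,2$ we have
$$f(gx_i)=f(g)x_i\qquad\text{for all } g\in G.\tag{2}$$

Suppose (2) holds for some $i$ with $2\le i<d$. By the table, the common upper bounds of $g$ and $gx_i$ are $(gx_i)'$ and $(gx_ix_{i+1})'$, together with $(gx_i^2)'$ if $i=2$. They are mapped bijectively onto the common upper bounds of $f(g)$ and $f(g)x_i$. By (2), $\varphi$ sends $(gx_i^k)'$ to $(f(g)x_i^k)'$ for $k=1,2$. The remaining upper bound then gives
$$f(gx_ix_{i+1})=f(g)x_ix_{i+1}=f(gx_i)x_{i+1}.$$
Since $gx_i$ is arbitrary, this is (2) for $i+1$. So (2) holds for every generator, and $\varphi$ is a left translation. $\qquad\blacksquare$

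This applies to random groups. In the density model one takes $d\geq2$ generators and $(2d-1)^{\delta\ell}$ random reduced relators of length $\ell$. Ollivier [5, Theorem 2] proved that for each $\varepsilon>0$, with probability tending to 1 as $\ell\to\infty$, every reduced van Kampen diagram with $k$ faces has boundary length at least $(1-2\delta-\varepsilon)\ell k$.

A shortest nontrivial relation bounds such a diagram with $k\ge1$. Hence, by Theorem 2, *for every $d\ge2$ and $\delta<1/2$, a random group has a Cayley representation with probability tending to 1*. In [1] this was shown for $d=2$ and $\delta<1/5$, with cyclically reduced relators.

### The smallest possible set

Counting hexagons instead of squares takes a little longer but gives a smaller set.

**Theorem 3.** *If $G$ has a generating pair $(x,y)$ of girth greater than $9$, then $S=\{x^{-1},e,x^2,y\}$ gives a Cayley representation of $G$. For the free group $F_2$, no set with fewer than four elements gives one.*

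*Proof.* Traverse a 6-cycle through a given edge of label $s$, starting upwards along that edge. This identifies these cycles with the sequences $s=s_1,s_2,\dots,s_6$ in $S$ whose cyclically consecutive terms differ and which satisfy
$$s_1s_2^{-1}s_3s_4^{-1}s_5s_6^{-1}=e.$$
This word has length at most 9, so it is trivial in the free group.

Suppose $y$ occurs. Its exponent sum is zero, so it occurs in an odd position and in an even one. These positions are not adjacent, so they are opposite, and the other four terms are powers of $x$. The word is then conjugate to $yx^ay^{-1}x^b$ with $a,b\ne0$, a contradiction.

So $s_i=x^{a_i}$ with $a_i\in\{-1,0,2\}$ and $a_1+a_3+a_5=a_2+a_4+a_6$. The ten multisets of three such exponents have sums $-3,-2,-1,0,0,1,2,3,4,6$. This leaves two cases.

- The odd and even positions carry the same multiset. Then opposite terms are equal, and the sequence is an ordering of $-1,0,2$ written twice. Each exponent begins two such sequences.
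- One multiset is $\{0,0,0\}$ and the other is $\{-1,-1,2\}$. Two such sequences begin with $-1$, three with $0$, and one with $2$.

Edges labelled $x^{-1},e,x^2,y$ therefore lie in $4,5,3,0$ hexagons respectively. All labels are preserved, and Step 2 applies with $x^{-1}$ in place of $x$.

Now let $G=F_2$ and $1\le|S|\le3$. Relabelling $G'$ by a right translation, we may assume $e\in S$. Put $H=\langle S\rangle$. In each case below we find a nonidentity automorphism with a fixed point, which cannot be a translation.

- If $H=\{e\}$, the Hasse diagram is an infinite matching. Exchange two of its edges.
- If $\{e\}\ne H\ne F_2$, translate the component $H\cup H'$ by a nonidentity element of $H$ and fix all other points.
- If $H=F_2$, then $S=\{e,a,b\}$, and $a,b$ is a free basis, as is every generating pair of $F_2$. Apply the group automorphism exchanging $a$ and $b$ to both copies of $G$. $\qquad\blacksquare$
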